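\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}

\title{Nonlinear breathing of large one-dimensional quantum droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric oscillations of a flat-top quantum droplet with norm $N\gg1$ are
studied without a trial function. When the edges move by a distance comparable
to their thickness, their velocity obeys the focusing modified Korteweg--de
Vries equation on a circle. For suitably prepared smooth states, this reduction
is proved to hold for of order $N^2$ periods, with an error $O(1/N)$ in the
width. The oscillations are undamped on this time scale. The periodic waveforms
and their frequencies are found in closed form. Their amplitude has an upper
limit that does not depend on $N$.
\end{abstract}

\end{frontmatter}

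\section{Introduction}
\label{sec:intro}

Quantum droplets (QDs) are self-bound states of ultracold atoms, held together
by a balance between mean-field forces and quantum fluctuations~\cite{Petr15}.
They have been created in dipolar gases and in Bose mixtures~\cite{exp}. In 1D,
a QD obeys the Gross-Pitaevskii equation with quadratic and cubic terms. Its
stationary profile is known exactly, and has a flat top when the norm $N$ is
large~\cite{Petr16,Astr18}.

Otajonov, Tsoy and Abdullaev~\cite{Otaj19} described the breathing of 1D QDs by
a variational approach (VA) with a super-Gaussian profile. They also saw in
simulations that the oscillations survive for hundreds of periods. Tylutki et
al.~\cite{Tylu20} computed the linear spectrum. They showed that a large QD
behaves as an elastic body with free ends, with frequencies close to multiples
of $4\pi/(27N)$. Recent papers relate breathing to the elastic
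modulus~\cite{Zhang26}, to sound propagation~\cite{Yuan26}, and, in 2D, to the
modes of an acoustic cavity~\cite{Alot26}. The analytical results for 1D QDs in
these works rest on linearization or on a prescribed shape.

Neither approximation is controlled at long times, because the harmonics of the
breathing mode resonate with higher modes of the almost equidistant spectrum.
The rigorous theory of internal modes in Refs.~\cite{Mart,Rial} concerns nearly
cubic solitons with one such mode. Rigorous long-wave limits of the
Gross-Pitaevskii equation~\cite{KdV} concern an infinite background without
edges.

Here we derive and justify a nonlinear theory that includes all resonant
harmonics. A sound wave changes its sign on reflection from an edge, so its
quadratic distortion cancels over a round trip. This cancellation is known in
the acoustics of open tubes~\cite{Seym73}. We show that in a QD it leads to the
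integrable modified Korteweg--de Vries (mKdV) equation, and we prove an error
bound with respect to the full model.

The mKdV equation is obtained in Section~\ref{sec:model}, where the main
theorem is stated. Section~\ref{sec:osc} applies it to oscillations of finite
amplitude. The theorem is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:conc} gives a summary.

\section{The model and dynamical equations}
\label{sec:model}

We start from the equation~\cite{Petr16,Otaj19}
\begin{equation}
 i\Psi_t+\tfrac12\Psi_{xx}+\gamma|\Psi|^2\Psi+\delta|\Psi|\Psi=0,
 \qquad N=\int|\Psi|^2dx .
\label{gpe}
\end{equation}
Flat-top QDs exist for $\gamma<0<\delta$, and a rescaling gives $\gamma=-1$,
$\delta=1$. The substitution $\Psi=\frac23e^{2it/9}u(2x/3,2t/9)$ results in
\begin{equation}
 iu_t+u_{xx}=f(|u|)u,\qquad f(r)=1-3r+2r^2 .
\label{nls}
\end{equation}
This equation is globally well posed in $H^1$~\cite{Caze}. It conserves the
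norm $M=3N/2$ and the energy $\int[|u_x|^2+|u|^2(1-|u|)^2]dx$. The stationary
QD~\cite{Petr16} is $u=\phi(x)e^{-i(1-c^2)t}$, where
\begin{equation}
 \phi(x)=\frac{c^2}{1+e^{c(x-R)}+e^{-c(x+R)}},\qquad c^2=1-4e^{-2cR}.
\end{equation}
For large $M$, we have $c=1$ and $R=M/2+1$ up to exponentially small terms. The
function $\ell=\phi'/\phi$ satisfies
\begin{equation}
 \ell^2=c^2-2\phi+\phi^2,\qquad \ell'=\phi^2-\phi .
\label{ell}
\end{equation}

Let the fluid element with equilibrium position $z$ move to $x=z+D(z,t)$, where
$D$ is odd in $z$. The corresponding wave function is
\begin{equation}
 u_a(z+D,t)=\phi(z)J^{-1/2}e^{i\vartheta},\qquad
 J=1+D_z,\qquad \vartheta_z=\tfrac12JD_t .
\label{ua}
\end{equation}
It satisfies the continuity equation identically. Therefore
$i\partial_tu_a+\partial_x^2u_a-f(|u_a|)u_a=Vu_a$ with a real $V$. With a proper
choice of $\vartheta(0,t)$, the Madelung equation for the velocity gives
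\begin{equation}
 V=\frac12\int_0^z\left(\phi^{-2}\Sigma_z-D_{tt}\right)J\,dz .
\label{V}
\end{equation}
Here $\Sigma=\rho(\ln\rho)_{xx}-2\rho^2+2\rho^{3/2}$ is the stress at density
$\rho=\phi^2/J$. Explicitly,
\begin{equation}
 \frac{\Sigma}{\phi^2}=\frac{2\phi}{J^{3/2}}-\frac{2\phi^2}{J^2}
 -\frac{2\phi(1-\phi)}{J^3}-\frac{J_{zz}+2\ell J_z}{J^4}+\frac{2J_z^2}{J^5}.
\label{Sigma}
\end{equation}
The stress vanishes at $D=0$, and its linear part is
$\phi(c^2-\partial_z^2)(\phi D_z)$.

We introduce the small parameter $h$ and scaled variables,
\begin{equation}
 h=\frac{\pi}{M},\qquad X=h\int_{-\infty}^z\phi^2dz\in(0,\pi),\qquad
 \theta=ht,\qquad T=h^3t .
\end{equation}
Functions of $\theta$ are taken to be $2\pi$-periodic, and $\av{\cdot}$ is the
average over $\theta$. Each such function is the sum of a $\pi$-periodic part
and an \emph{antiperiodic} part, which changes sign under
$\theta\to\theta+\pi$.

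In the bulk of the QD we set $\phi=1$ and $\partial_z=h\partial_X$, and denote
the stress by $\sigma$. For a strain $s=hD_X=O(h)$, Eq.~(\ref{Sigma}) gives
$\sigma=s-\frac94s^2+\frac{29}8s^3-h^2s_{XX}+O(h^4)$. The condition $V=0$ reads
$D_{tt}=h\sigma_X$, or
\begin{equation}
\begin{gathered}
 \sigma_{XX}=(\partial_\theta+h^2\partial_T)^2s,\\
 s=\sigma+a\sigma^2+b\sigma^3+h^2\sigma_{XX}+O(h^4),\qquad
 a=\tfrac94,\quad b=\tfrac{13}2 .
\end{gathered}
\label{bulk}
\end{equation}
We show in Section~\ref{sec:exp} that the edges impose $\sigma=O(h^4)$ at
$X=0,\pi$.

With $\sigma=\sum_{j\ge1}h^j\sigma_j$, each order has the form
\begin{equation}
 (\partial_X^2-\partial_\theta^2)\sigma_j=\mathcal F_j,\qquad
 \sigma_j|_{X=0}=\beta_j ,
\label{wave}
\end{equation}
with $\sigma_j$ and $\mathcal F_j$ even about $X=\pi/2$. We solve it by
d'Alembert's formula, starting from $X=\pi/2$. The central value $p(\theta)$
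contributes $[p(\theta+\pi/2)+p(\theta-\pi/2)]/2$ to $\sigma_j|_{X=0}$. This map
is invertible on $\pi$-periodic functions and annihilates antiperiodic ones. It
follows that a smooth solution exists exactly when
$\pi\mathcal M\mathcal F_j+2\partial_\theta\beta_j$ has no antiperiodic part,
where
\[
 \mathcal MF(\theta)=\frac1\pi\int_0^\pi F(X,\theta-X)\,dX .
\]
The solution is unique up to a \emph{free wave} $q_+-q_-$. Here $q$ is
antiperiodic, and the subscripts $\pm$ mean the arguments $\theta\pm X$.

At first order we obtain
\begin{equation}
 \sigma_1=q_+-q_-,\qquad D_0=Q_++Q_- ,
\end{equation}
where $D_0$ is the leading displacement, and $Q(\theta,T)$ is the antiperiodic
primitive of $q(\theta,T)$. The next source,
$\mathcal F_2=a(\sigma_1^2)_{\theta\theta}$, is $\pi$-periodic, so there is no
quadratic resonance. Up to a free wave,
\[
 \sigma_2=\frac a2\,\partial_\theta\!\left[Z(q_+^2-q_-^2)-\Phi\sigma_1\right],
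 \qquad Z=X-\frac\pi2,\quad \Phi=Q_+-Q_- ,
\]
as is checked by substitution. At third order,
\[
 \mathcal F_3=2\partial_\theta\partial_T\sigma_1+\partial_\theta^2
 \left(\partial_X^2\sigma_1+2a\sigma_1\sigma_2+b\sigma_1^3\right).
\]
The operation $\mathcal M$ keeps $q_+$ fixed and averages $q_-$ over a period.
Integration by parts gives $\mathcal M[Z\partial_\theta F_-]=(\av F-F)/2$ for
any periodic $F$. Hence
\begin{align*}
 \mathcal M[\sigma_1^3]&=q^3+3\av{q^2}q,\\
 \mathcal M[\Phi\sigma_1\partial_\theta\sigma_1]&=qq_\theta Q-\av{q^2}q,\\
 \mathcal M[Z\sigma_1\partial_\theta(q_+^2-q_-^2)]
   &=qq_\theta Q+\tfrac16q^3-\tfrac12\av{q^2}q .
\end{align*}
The terms with $Q$ cancel, and
$\mathcal M[2a\sigma_1\sigma_2]=-\frac56a^2(q^3+3\av{q^2}q)$. The solvability
condition becomes
\begin{equation}
 2q_T+q_{\theta\theta\theta}+g\left(q^3+3\av{q^2}q\right)_\theta=0,\qquad
 g=b-\frac56a^2=\frac{73}{32}.
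\label{mkdv}
\end{equation}
Since $\av{q^2}$ is conserved, this is the focusing mKdV equation in a moving
frame. Smooth periodic data give unique global smooth solutions~\cite{Bour93},
and antiperiodicity is preserved. Our main result is that these solutions
describe true solutions of Eq.~(\ref{nls}).

\medskip\noindent\textbf{Theorem.}
{\itshape Let $q$ be a smooth antiperiodic solution of Eq.~(\ref{mkdv}), of any
size, and let $T_0>0$. For every sufficiently large $M$, Eq.~(\ref{nls}) has an
even solution of norm $M$ such that, uniformly for $0\le t\le T_0h^{-3}$,
\begin{align}
 |u(z+D_0,t)|&=\phi(z)+O(h), && z\in\mathbb R, \label{T1}\\
 |u(z,t)|^2&=1-h(q_+-q_-)+O(h^2), && |z|\le R-2\ln M. \label{T2}
\end{align}
If $q(\theta,0)$ is constant near $\theta=0$, one can take the solution whose
initial value is given by Eq.~(\ref{ua}) with $D=D_0$ and
$D_t=h\partial_\theta D_0$. The estimates persist under even perturbations of
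the initial value with $H^1$ norm at most $h^{30}$.}
\medskip

The constants depend only on $q$ and $T_0$. The explicit initial states are
those in which the edges start to move rigidly. If $q(\theta,0)$ is also even,
such a state is a stationary QD with an imprinted phase.

\section{Oscillations of finite amplitude}
\label{sec:osc}

In this section we use the units of Eq.~(\ref{gpe}). Let $W(t)$ be the distance
from the center to a point where $|\Psi|=1/3$, half of the bulk value, and let
$W_s$ be its stationary value. The edge has a nonzero slope, so Eq.~(\ref{T1})
gives
\begin{equation}
 W(t)=W_s-3Q(\theta,T)+O(N^{-1}),\qquad
 \theta=\frac{4\pi t}{27N},\quad T=\frac{4\pi^2}{9N^2}\,\theta .
\label{W}
\end{equation}
An interval $T\sim1$ contains of order $N^2$ periods.

Equation~(\ref{mkdv}) conserves $\av{q^2}$ and $\av{q_\theta^2-gq^4/2}$. Since
$\av{q^4}\le C\av{q^2}^{3/2}\av{q_\theta^2}^{1/2}$, the quantity
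$\av{q_\theta^2}$ is bounded for all $T$. The identity
$\av{q^2}=-\av{Qq_\theta}$ and the Poincar\'e inequality then give
\begin{equation}
 \frac{\av{q^2}^2}{\sup_T\av{q_\theta^2}}\le\av{Q^2}\le\av{q^2}.
\end{equation}
The harmonics can exchange energy, but for $q\neq0$ the mean square oscillation
of the width stays between two positive constants. These do not depend on
$T_0$. Thus the absence of damping, seen numerically in Ref.~\cite{Otaj19},
holds rigorously for the states and times covered by the theorem.

A waveform is permanent if $q=q(\theta+\nu T)$. Then
$q''+gq^3+(2\nu+3g\av{q^2})q=0$, where antiperiodicity removes the integration
constant. The solutions that change sign are cnoidal waves. For the fundamental
one,
\begin{equation}
\begin{gathered}
 q=\sqrt{\frac2g}\,\frac{2k\mathbf K}{\pi}\,
 \mathrm{cn}\!\left[\frac{2\mathbf K}\pi(\theta+\nu T),k\right],\\
 \nu=\frac{2\mathbf K}{\pi^2}\left[(7-8k^2)\mathbf K-6\mathbf E\right],
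\end{gathered}
\end{equation}
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with
modulus $k$. Integrating $q$, we find
\begin{align}
 W(t)&=W_s-\frac{24}{\sqrt{73}}\arcsin\!\left[k\,
 \mathrm{sn}\!\left(\frac{2\mathbf K}{\pi}\Omega t,k\right)\right]+O(N^{-1}),
\label{form}\\
 \Omega&=\frac{4\pi}{27N}\left\{1+\frac{8\mathbf K}{9N^2}
 \left[(7-8k^2)\mathbf K-6\mathbf E\right]\right\}.
\label{freq}
\end{align}
The amplitude is $\Delta W=(24/\sqrt{73})\arcsin k$. When it is small,
\begin{equation}
 \Omega=\frac{4\pi}{27N}\left\{1+\frac{2\pi^2}{9N^2}
 \left[1-\frac{73}{128}\Delta W^2+O(\Delta W^4)\right]\right\}.
\end{equation}
The prefactor is the linear result of Ref.~\cite{Tylu20}. The next terms are
the Bogoliubov dispersion and a nonlinear softening. For comparison, the VA
allows only a uniform strain $s(t)$. For a flat top, the kinetic and elastic
energies are then in the ratio $M^3s_t^2/12:Ms^2$, which overestimates the
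leading frequency by the factor $\sqrt{12}/\pi\approx1.10$.

Equation~(\ref{form}) implies
\begin{equation}
 \Delta W<\frac{12\pi}{\sqrt{73}}\approx4.41 .
\end{equation}
The other permanent waveforms are $jq(j\theta)$ with odd $j$, and they have the
same $\Delta W$. Hence, within Eq.~(\ref{mkdv}), any oscillation with a larger
amplitude must change its waveform. As $k\to1$, $W(t)$ approaches a square
wave. The edges then rest most of the time, and jump when narrow solitons
reflect from them.

\section{Validity of the reduced equation}
\label{sec:proof}

We first construct an approximate solution of high order, and then show that
deviations from it stay small. The energy of a deviation can change at the
relative rate $h^2$, which is too fast for times $\sim h^{-3}$. We use instead
the number of phonons in the deviation. Below, $\|\cdot\|$ and $(\cdot,\cdot)$
refer to $L^2$, and $C$ denotes constants independent of $h$.

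\subsection{Expansion to all orders}
\label{sec:exp}

Consider $z\le0$ and put $y=z+R$. With exponential accuracy, $\phi$ is the kink
$\phi_k=1/(1+e^{-y})$. We call a function of $y$ a \emph{layer function} if it
and its derivatives grow at most polynomially at $-\infty$, and decay faster
than any power at $+\infty$. We use the standard composite expansion
\[
 D=D^b+d,\qquad D^b=\sum_{j\ge0}h^jD_j(X,\theta,T),\qquad
 d=\sum_{j\ge2}h^jd_j(y,\theta,T).
\]
The $D_j$ are smooth on $[0,\pi]$ and odd about $\pi/2$, and the $d_j$ are
layer functions. The equation $V=0$ follows from
\begin{equation}
 \Sigma=\int_{-\infty}^y\phi_k^2D_{tt}\,dy .
\label{int}
\end{equation}

We require that $D^b$ solve the bulk equation to all orders, with
\begin{equation}
 \sigma|_{X=0}=\int_{-\infty}^\infty\phi_k^2d_{tt}\,dy .
\label{bc}
\end{equation}
In particular, $\beta_1=\beta_2=\beta_3=0$. The right side of Eq.~(\ref{int})
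now equals $\sigma(X)-\int_y^\infty\phi_k^2d_{tt}dy$. The left side equals
$\sigma(X)$ plus terms that contain a layer function as a factor. We cancel
$\sigma$ and expand the rest in $X=h\int_{-\infty}^y\phi_k^2dy$. Order $h$ is
satisfied because $\partial_XD_0=0$ at $X=0$. Order $h^j$ gives
\[
 \phi_k(1-\partial_y^2)(\phi_k\partial_yd_j)=F_j .
\]
The source decays rapidly at $+\infty$. At $-\infty$, both sides of
Eq.~(\ref{int}) are $\phi_k^2$ times a function of polynomial growth. Thus
$F_j/\phi_k^2$ is a layer function, and so are
\begin{equation}
 \partial_yd_j=\frac1{2\phi_k(y)}\int e^{-|y-y'|}\frac{F_j(y')}{\phi_k(y')}\,dy',
 \qquad d_j=-\int_y^\infty\partial_yd_j\,dy .
\label{layer}
\end{equation}
Each $d_j$ is a finite sum of functions of $y$ multiplied by functions of
$(\theta,T)$. For $j=2,3$, the ratio $F_j/\phi_k^2$ is bounded, so
$\partial_yd_j=O(1+|y|)$. Since $\partial_XD_1=\sigma_2+a\sigma_1^2=0$ at
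$X=0$, the term $d_2$ is linear in $q$ and antiperiodic.

Let $q_i$, $i\ge1$, be the profile of the free wave in $\sigma_{i+1}$. A
product of two free waves is $\pi$-periodic. Therefore $q_i$ does not affect
solvability at order $h^{i+2}$, and at order $h^{i+3}$ it enters exactly as a
variation of $q$ enters at order $h^3$. It is absent from $\beta_{i+3}$.
Indeed, $d_{i+1}$ involves $D_i$ only through $\partial_XD_i|_{X=0}$, to which
the free wave does not contribute. So $q_i$ obeys the linearization of
Eq.~(\ref{mkdv}) with a known smooth antiperiodic source. By the usual energy
estimates, this linear equation has a smooth solution for any smooth initial
value. The recursion is thus closed.

Suppose now that $q(\theta,0)$ is constant near $\theta=0$. We choose
$q_i(\theta,0)$ so that all corrections vanish at $t=0$. Put $T=h^2\theta$ and
re-expand, $D^b=\sum h^j\tilde D_j(X,\theta)$. Assume that, for $i<j$,
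$\partial_X\tilde D_i$ and $\partial_\theta^2\tilde D_i$ vanish to infinite
order at $X=\theta=0$. This is true for $i=0$. The sources in the bulk equation
and in Eq.~(\ref{bc}) are built from these quantities and their derivatives.
Hence the Taylor series of $\tilde D_j$ at this point solves the homogeneous
wave equation with the Neumann condition, and so it is even in $X$.

The Cauchy data of $\tilde D_j$ at $\theta=0$ therefore extend to smooth
functions, even about $0$ and odd about $\pi/2$. Such data can be cancelled by
a term $Q_j(\theta+X)+Q_j(\theta-X)$, that is, by the choice of
$q_j(\theta,0)$. After that, $\tilde D_j$ vanishes to infinite order at
$X=\theta=0$, and the induction continues. The re-expanded layer terms are
built from the same quantities, so they vanish to infinite order at $\theta=0$.

We truncate both series after $h^{40}$ and extend $D$ as an odd function. We
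cut off $D^b$ smoothly between $|z|=2/h$ and $3/h$. We cut off $d$ between
$|y|=h^{-\varrho}$ and $2h^{-\varrho}$, where $0<\varrho<1/2$ is so small that
all the polynomial factors above are $O(h^{-1})$. By Eq.~(\ref{V}),
\begin{equation}
 V=O(h^{39})\quad\text{for}\quad |z|\le z_1\equiv R+h^{-\varrho}.
\label{Vin}
\end{equation}

We write $F=O_*(\alpha)$ if $F=O(\alpha)$ and the $\pi$-periodic part of $F$ is
$O(h\alpha)$, with the same bounds for all derivatives in $\theta$ and $T$.
With the weight $\Lambda(z)=\min\{1,\,h(1+||z|-R|)\}$, we have
\begin{equation}
 D_z,\ D_{zz},\ D_{zzz},\ V=O_*(h\Lambda).
\label{coef}
\end{equation}
For $D$, this holds because $D_0$ and $d_2$ are antiperiodic, $\partial_XD_0$
and $\partial_XD_1$ vanish at $X=0$, and $\partial_yd_{2,3}=O(1+|y|)$. For $V$
at $z>z_1$, we use
\[
 V(z)-V(z_1)=\Xi(z)-\Xi(z_1)-\frac12\int_{z_1}^zJD_{tt}\,dz,
\]
where $\Xi=|u_a|_{xx}/|u_a|-f(|u_a|)+1-c^2$. This is a smooth function of
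$\phi,\ell,D_z,D_{zz},D_{zzz}$ that vanishes at $D=0$. Also,
$D_{tt}=O_*(h^2)$, and it vanishes for $z>3/h$. This proves Eq.~(\ref{coef}).
Since $\phi$ is exponentially small beyond $z_1$, we get
$\|V\phi\|\le Ch^{38}$.

\subsection{Equation for the error}

We write the exact solution as $u(z+D,t)=J^{-1/2}e^{i\vartheta}(\phi+w)$, with
$w=w_1+iw_2$ even. Let $S=\partial_z-\ell$. Substitution into Eq.~(\ref{nls})
gives
\begin{equation}
\begin{gathered}
 iw_t=H_+w_1+iH_-w_2-V\phi+\mathcal N,\\
 H_-=S^*J^{-2}S-V,\qquad H_+=H_-+4\phi^2/J-3\phi/\sqrt J .
\end{gathered}
\label{err}
\end{equation}
The inequality $0\le|\phi+w|-\phi-w_1\le|w|^2/(2\phi)$ shows that
$|\mathcal N|\le C(|w|^2+|w|^3)$, even where $u$ vanishes.

Let $H^0_\pm$ be the operators at $D=0$, and let $\mathcal X$ be the space of
real even functions orthogonal to $\phi$. Direct calculation with
Eq.~(\ref{ell}) gives
\begin{equation}
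\begin{gathered}
 H_-^0=S^*S,\qquad P\equiv SS^*=-\partial_z^2+c^2-\phi,\\
 SH^0_+S^*=S^*(c^2-\partial_z^2)S .
\end{gathered}
\label{fact}
\end{equation}
Factorizations of this type are due to Refs.~\cite{CGNT,Mart,Rial}. Any
$w\in\mathcal X$ can be written as $S^*(\phi\eta)$ with $\eta$ odd. In terms of
the even function $v=\phi\eta'$,
\begin{equation}
\begin{gathered}
 w=-v-2\phi'\eta,\qquad (w,H^0_+w)=c^2\|v\|^2+\|v'\|^2,\\
 (w,(H_-^0)^{-1}w)=(v,P^{-1}v).
\end{gathered}
\label{v}
\end{equation}

The squared frequencies $\omega_j^2$ of even modes are the min-max values of
the ratio of these two forms. We label them, and the even eigenvalues $e_j$ of
$P$, by $j=1,3,5,\dots$. Since $\phi\le c^2$, we have $\|v'\|^2\le(v,Pv)$, and
therefore $c^2e_j\le\omega_j^2\le e_j(c^2+e_j)$. The potential $c^2-\phi$
exceeds $1/3$ for $|z|>R$, and is $O(h^4)$ for $|z|<R-4\ln M$. Comparison with
a finite square well from below, and an infinite one from above, gives
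$\sqrt{e_j}=jh[1+O(h\ln M)]$ for $j\le3h^{-1/4}$. Thus, uniformly in this
range,
\begin{equation}
 \omega_j=jh+o(h),\qquad j\ \text{odd}.
\label{spec}
\end{equation}

Next we compare $H_\pm$ with $H_\pm^0$. We use
$|\phi'|+|\phi''|\le Ce^{-c||z|-R|}$, and $\phi(z)/\phi(z')\le Ce^{-c(z-z')}$
for $z>z'>R$. The formula $\eta=\int_0^z(v/\phi)dz$ then gives
\[
 (|\phi'|+|\phi''|)|\eta|\le Ch^{-1/2}e^{-c||z|-R|}\|v\|+Ce^{-c|z|}*|v| .
\]
The weight $\Lambda$ compensates the factor $h^{-1/2}$, so that on $\mathcal X$
\begin{equation}
 \int\Lambda(w^2+w_z^2)\,dz\le C(w,H_+^0w).
\label{hardy}
\end{equation}
Now $\Lambda\ge h$, and $H_-^0\ge e_1$ on $\mathcal X$. Hence
\begin{equation}
 C^{-1}h^2\|w\|_{H^1}^2\le(w,H^0_\pm w)\le C\|w\|^2_{H^1},\qquad w\in\mathcal X .
\label{coer}
\end{equation}
Also, $w(z)=\phi(z)[w(R)/\phi(R)+\int_R^z(Sw/\phi)dz]$. The first term is
exponentially small for $z>z_1$, and Young's inequality applies to the second.
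With Eq.~(\ref{coer}), this gives $\int_{|z|>z_1}w^2dz\le C(w,H_-^0w)$.
Combining these bounds with Eqs.~(\ref{Vin}) and~(\ref{coef}), we obtain, for
quadratic forms on $\mathcal X$,
\begin{equation}
 H_\pm-H_\pm^0=O_*(hH_\pm^0).
\label{rel}
\end{equation}

\subsection{Approximate conservation of the phonon number}

Consider the system $\dot w_1=H_-w_2$, $\dot w_2=-H_+w_1$, projected on
$\mathcal X$. A dot means $d/dt$. We show that
\begin{equation}
 \|w(t)\|\le Ch^{-1}\|w(t')\|,\qquad 0\le t'\le t\le T_0h^{-3}.
\label{lin}
\end{equation}
It suffices to prove this for Galerkin truncations, uniformly in their
dimension, and pass to the weak limit. We choose subspaces that contain both
components of the modes~(\ref{spec}). These frequencies are then unchanged, and
by the min-max principle no others appear among them. So we may treat $H_\pm$
as positive matrices.

The geometric mean of $H_+$ and $H_-^{-1}$ is
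\[
 G=\frac2\pi\int_0^\infty\left(H_+^{-1}+\lambda^2H_-\right)^{-1}d\lambda,
 \qquad GH_-G=H_+ .
\]
Equation~(\ref{coer}) gives $C^{-1}h\le G\le Ch^{-1}$. Relative bounds of the
form~(\ref{rel}) are preserved by inversion and by sums with positive
coefficients. Therefore $G-G^0=O_*(hG^0)$, where $G^0$ corresponds to
$H_\pm^0$.

As in Kato's adiabatic theory~\cite{Kato}, we use a transported frame. Let
$\dot E=\frac12EG^{-1}\dot G$ and $E(0)=G(0)^{1/2}$, so that $E^\top E=G$. Put
\begin{gather*}
 \Gamma=\dot EE^{-1}=\tfrac12E^{-\top}\dot GE^{-1},\qquad
 \omega=EH_-E^\top=E^{-\top}H_+E^{-1},\\
 A=Ew_1+iE^{-\top}w_2 .
\end{gather*}
The matrices $\Gamma$ and $\omega$ are real and symmetric, and $|A|^2$ is the
phonon number. The system becomes
\begin{equation}
 \dot A=-i\omega A+\Gamma\bar A,\qquad
 \frac{d}{dt}|A|^2=2\,\mathrm{Re}\,A^\top\Gamma A .
\label{A}
\end{equation}
By the min-max principle, the eigenvalues of $\omega$ differ from their
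unperturbed values by factors $1+O(h)$. In particular, $\omega\ge h/2$.
Differentiating both expressions for $\omega$ and adding, we find
$2\dot\omega=E\dot H_-E^\top+E^{-\top}\dot H_+E^{-1}$. Hence
\begin{equation}
 \pm\dot\omega\le Ch^2\omega .
\label{dom}
\end{equation}
Expanding $G$ in a Fourier series in $\theta$, we get
\[
 \Gamma=h^2\sum_l\Gamma_le^{il\theta}+O(h^3),\qquad
 \|\Gamma_l\|+h^{-2}\|\dot\Gamma_l\|\le C|l|^{-6},
\]
where the sum runs only over \emph{odd} $l$ with $|l|\le h^{-1/4}$.

These harmonics cannot create phonon pairs resonantly. By Eq.~(\ref{spec}), a
sum of two frequencies is either close to an even multiple of $h$, or larger
than $2h^{3/4}$. In both cases it differs from $lh$ by at least $h/2$.

To use this gap, put $\mathcal LY=\omega Y+Y\omega$ and
$\mathcal G_l=(\mathcal L-lh)^{-1}$. Following Ref.~\cite{BDM}, take
$\chi\in L^1$ such that $\int\chi(\tau)e^{-i\tau x}d\tau=1/x$ for $|x|\ge1/2$.
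Then
\[
 \mathcal G_lY=\frac1h\int\chi(\tau)e^{il\tau}
 e^{-i\tau\omega/h}Ye^{-i\tau\omega/h}d\tau,\qquad \|\mathcal G_l\|\le Ch^{-1}.
\]
We also need $\dot{\mathcal G}_l$. Duhamel's formula, Eq.~(\ref{dom}) and the
bound $\|\omega^{1/2}e^{-\tau\omega}\|\le\tau^{-1/2}$ give
\[
 \|\partial_te^{-\lambda\omega}\|\le
 Ch^2\int_0^\lambda\frac{d\tau}{\sqrt{\tau(\lambda-\tau)}}=C\pi h^2 .
\]
Since $\mathcal L^{-1}Y=\int_0^\infty e^{-\lambda\omega}Ye^{-\lambda\omega}
d\lambda$ and $\omega\ge h/2$, we have $\|\partial_t\mathcal L^{-1}\|\le Ch$.
The identity $\dot{\mathcal G}_l=(1+lh\mathcal G_l)(\partial_t\mathcal L^{-1})
(1+lh\mathcal G_l)$ yields $\|\dot{\mathcal G}_l\|\le Cl^2h$. The matrices
$Y_l=\mathcal G_l\Gamma_l$ thus satisfy $\sum\|Y_l\|\le Ch^{-1}$ and
$\sum\|\dot Y_l\|\le Ch$.

We now correct the phonon number:
\[
 I=|A|^2-2h^2\,\mathrm{Re}\sum_l ie^{il\theta}A^\top Y_lA=[1+O(h)]\,|A|^2 .
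\]
By Eq.~(\ref{A}), the terms with $\Gamma_l$ cancel in $\dot I$, and
\[
 |\dot I|\le C\Big[h^3+h^2\sum_l\big(\|\dot Y_l\|+h^2\|Y_l\|\big)\Big]|A|^2
 \le Ch^3I .
\]
So $|A|$ changes by a bounded factor over the time $T_0h^{-3}$. The bounds on
$G$ give Eq.~(\ref{lin}).

\subsection{The nonlinear estimate}

Let $\Pi$ be the projector orthogonal to $\phi$. In $H_\pm$ we replace $V$ by
$\Pi V\Pi$, and treat the difference, of norm $O(h^{38})$, as a source. Then
$H_-\phi=0$, and the linear part of Eq.~(\ref{err}) is triangular. The
component of $w_1$ along $\phi$ is constant and drives $\Pi w$. Both drive the
component of $w_2$ along $\phi$. These couplings are bounded, because
$\|H_+\phi\|\le C\|\phi\|$. Equation~(\ref{lin}) and two integrations in time
bound the full linear propagator by $Ch^{-7}$.

For all initial values in the theorem, $\|w(0)\|\le Ch^{30}$. For general $q$
we start from $u_a$ itself, and the explicit states were matched in
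Section~\ref{sec:exp}. Conservation of energy and norm gives
$\|w_z\|\le Ch^{-1/2}$, so $\sup|w|\le Ch^{-1/4}\|w\|^{1/2}$. As long as
$\|w\|\le h^{22}$, Duhamel's formula gives
\[
 \|w(t)\|\le Ch^{-7}\left[h^{30}+h^{-3}\left(h^{38}+h^{-1/4}h^{33}\right)\right]
 \le Ch^{22+3/4}.
\]
By continuity, $\|w\|\le h^{22}$ on the whole time interval when $h$ is small.
Therefore $\sup|u-u_a|=O(h^{10})$.

Finally, $D=D_0+O(h)$ for $|z|\le z_1$, and $\phi$ is negligible beyond $z_1$.
Also $J=1+O(h)$ everywhere, and $J=1+h\sigma_1+O(h^2)$ for $|z|\le R-2\ln M+C$.
Substitution into Eq.~(\ref{ua}) gives Eqs.~(\ref{T1}) and~(\ref{T2}). This
completes the proof.

\section{Conclusions}
\label{sec:conc}

The breathing of a large 1D QD has been reduced to the focusing mKdV
equation~(\ref{mkdv}). The reduction has been proved for of order $N^2$
periods, which is the time needed for nonlinearity and dispersion to reshape
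the oscillation. The motion is undamped during this time. Periodic oscillations
have the waveform~(\ref{form}) and the frequency~(\ref{freq}), and their
amplitude is less than $12\pi/\sqrt{73}$.

The theorem is asymptotic in $N$, and it concerns smooth symmetric states with
a relative density change of order $1/N$. It does not cover a sudden uniform
dilation, as used in Ref.~\cite{Otaj19}, which corresponds to a discontinuous
$q$. The splitting of strongly deformed QDs and the emission of atoms at times
$t\gg N^3$ are also outside its scope.

\end{document}
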